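\documentclass[leqno]{amsart}
\usepackage{amssymb,mathrsfs,tikz-cd}

\swapnumbers
\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}
\newtheorem{ntn}[nul]{Notation}
\newtheorem{exm}[nul]{Example}
\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prp}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}
\newtheorem{cor}{Corollary}[nul]

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\newcommand{\Aeff}{A^{\mathit{eff}}}
\newcommand{\op}{\mathit{op}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Wald}{\mathbf{Wald}}
\newcommand{\sq}[2]{[#1\,|\,#2]}

\title{Unfurling by covering homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barwick's unfurling turns a family of Waldhausen $\infty$-categories with restrictions and transfers into a Mackey functor. It rests on a theorem that recognizes cocartesian edges for functors between $\infty$-categories of spans. We give a short, self-contained proof of that theorem, for quasicategories, as in the original. A left horn of spans is filled by filling one horn in the underlying $\infty$-category and covering one homotopy. The argument needs neither a filtration nor Segal spaces.
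\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Summary}
This note gives a short proof of the theorem that underlies Barwick's construction of equivariant algebraic $K$-theory \cite{B}.

The setting is an $\infty$-category $C$ with two classes of morphisms, called \emph{ingressive} ($\rightarrowtail$) and \emph{egressive} ($\twoheadrightarrow$), whose members can be pulled back along one another. The morphisms of the \emph{effective Burnside $\infty$-category} $\Aeff(C)$ are the spans $y\twoheadleftarrow u\rightarrowtail z$, and a Mackey functor is a functor on $\Aeff(C)$ that preserves direct sums. Such a functor involves infinitely many coherences. Barwick obtains them from a fibration, by means of the following two results. We prove both.
\begin{enumerate}
\item[(A)] The \emph{fibration theorem} (\cite[Th. 12.2]{B}; Th. \ref{thm:main} below). A suitable functor $p\colon C\to D$ induces an inner fibration $\Aeff(p)$. Under a base change hypothesis, a span is $\Aeff(p)$-cocartesian if its egressive leg is cartesian and its ingressive leg is cocartesian.
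\item[(B)] The \emph{unfurling theorem} (\cite[\S 11]{B}; Pr. \ref{prp:cocart} and Th. \ref{thm:mackey} below). A Waldhausen bicartesian fibration over $C$ unfurls to a cocartesian fibration over $\Aeff(C)$, which is classified by a Mackey functor. Its $K$-theory is therefore a spectral Mackey functor.
\end{enumerate}

A map $K\to\Aeff(C)$ is a diagram in $C$ indexed by the edgewise subdivision $T(K)$. To fill a horn, one must extend a diagram from $T(\Lambda^n_k)$ to $T(\Delta^n)$. Barwick attaches the $2^n$ top simplices of $T(\Delta^n)$ in turn and determines how each meets the earlier ones. We move all of them at once.
\begin{itemize}
\item For a left horn, first fill the single simplex $0n\to\cdots\to01\to00$. The whole of $T(\Delta^n)$ can then be deformed, along the edges $0j\to1j$, into the part already filled. Cover this deformation by cocartesian edges. The end of the covering homotopy is the filler.
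\item An inner horn is a retract of a family of $2$-dimensional horns. Since $T$ preserves products, it is filled by forming a family of pullbacks.
\end{itemize}
In both cases the filler is automatically a simplex of $\Aeff(C)$ once $n\geq4$, and the remaining checks take a few lines. For unfurlings the cocartesian edges can be found with no case distinction at all. A homotopy of spans is a span of homotopies, and one covers the first by cartesian edges and the second by cocartesian edges.

Two hypotheses of (A) must be adjusted, because the statement is false as printed. The functor $p$ has to be an isofibration, and the egressive leg has to be cartesian for the restriction of $p$ to egressive morphisms. Counterexamples to the printed version are given in Appendix \ref{app:ex}. Both adjusted hypotheses hold automatically for unfurlings, so (B) is unaffected.

\subsection*{Related work}
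The simplest earlier proof of (A) that we know is due independently to Haugseng, Hebestreit, Linskens and Nuiten \cite[Th. 3.1]{HHLN} and to Rush \cite{Rush}. It first shows that spans form a complete Segal space. It then shows that a $2$-dimensional left horn has a contractible space of fillers. To recover Barwick's statement about simplicial sets, one passes back through the comparison of Joyal and Tierney \cite{JT}; Rush develops marked bisimplicial sets for this purpose. Our proof needs no second model of $\infty$-categories and no spaces of fillers, and it yields as a special case that $\Aeff(C)$ is an $\infty$-category. Our definition of adequacy and the corrected hypothesis on the egressive leg are those of \cite{HHLN}. Our check in dimension $2$ is essentially the one in \cite{B} and \cite{HHLN}.

Lurie proves the fibration statement in (B), in dual form, by way of an $(\infty,2)$-category of cospans \cite[\S\S 8.1.9--8.1.10]{Ker}. Functors on spans can also be obtained from the $(\infty,2)$-categorical universal property proved by Macpherson \cite{Mac} and Stefanich \cite{Ste}. Cnossen, Lenz and Ramzi show that this agrees with unfurling \cite{CLR}.

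The covering homotopy lemma is standard. So are the two retractions of horns that we use, which go back to Joyal \cite[Prs. 2.1.2.6 and 2.3.2.1]{HTT}. Our contribution is the observation that, carried through the subdivision, they do all the combinatorial work. No result of \cite{B} is used in the proofs.

\section{Preliminaries on cocartesian edges}

By an $\infty$-category we mean a quasicategory. An \textbf{\emph{isofibration}} is an inner fibration of $\infty$-categories along which equivalences can be lifted.

\begin{nul}\label{nul:facts}
Let $p\colon C\to D$ be an inner fibration of $\infty$-categories. An edge $f$ of $C$ is $p$-cocartesian if every horn $\Lambda^n_0\to C$ with $n\geq2$ and initial edge $f$ can be filled over any given filler in $D$. We use the following standard facts and their duals.
\begin{enumerate}
\item[(\ref{nul:facts}.1)] Cocartesian lifts with a given source are unique up to equivalence. An edge over an equivalence is $p$-cocartesian if and only if it is an equivalence. If $f$ is $p$-cocartesian, then $g$ is $p$-cocartesian if and only if $gf$ is; we call this \emph{cancellation} \cite[\S 2.4.1]{HTT}.
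\item[(\ref{nul:facts}.2)] A square with two parallel $p$-cartesian edges is a pullback if its image in $D$ is. This follows from the description of cartesian edges by mapping spaces \cite[Pr. 2.4.4.3]{HTT}.
\item[(\ref{nul:facts}.3)] If $p$ is an isofibration and $K\subset L$, then
\[
\Fun(L,C)\to\Fun(K,C)\times_{\Fun(K,D)}\Fun(L,D)
\]
is an isofibration. An isofibration that is an equivalence is a trivial fibration \cite[\S 2.2.5 and Cor. 2.4.6.5]{HTT}.
\item[(\ref{nul:facts}.4)] Restriction from the $\infty$-category of limit cones $K^{\lhd}\to C$ to that of the diagrams $K\to C$ that admit a limit is a trivial fibration \cite[Pr. 4.3.2.15]{HTT}.
\end{enumerate}
\end{nul}

The \textbf{\emph{track}} of a homotopy $\Delta^1\times L\to C$ at a vertex $v$ of $L$ is its restriction to $\Delta^1\times\{v\}$.

\begin{lem}[Covering homotopies]\label{lem:chp}
Let $p\colon C\to D$ be an inner fibration, let $K\subset L$ be simplicial sets, and let $H$ be a lift of a homotopy $\bar H\colon\Delta^1\times L\to D$ over
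\[
(\{0\}\times L)\cup(\Delta^1\times K).
\]
Assume that the tracks of $H$ at the vertices of $K$ are $p$-cocartesian. Assume also that at every other vertex $v$, the track of $\bar H$ has a $p$-cocartesian lift with source $H(0,v)$. Then $H$ extends to a lift of $\bar H$ whose tracks are all $p$-cocartesian.
\begin{proof}
Choose the missing tracks, and then proceed over the skeleta of $L$. For each new simplex of dimension $m\geq1$, we must extend from $(\{0\}\times\Delta^m)\cup(\Delta^1\times\partial\Delta^m)$ to $\Delta^1\times\Delta^m$. This prism is obtained by filling $m$ inner horns and then one left horn, whose initial edge is the track at $0$ (cf. \cite[Pr. 2.4.1.8]{HTT}).
\end{proof}
\end{lem}

\section{Diagrams of spans}

\begin{ntn}
For a simplicial set $K$, let $T(K)$ be the edgewise subdivision
\[
T(K)_m=\Hom(\Delta^m\star\Delta^{m,\op},K),
\]
which is written $\widetilde{\mathscr{O}}(K)^{\op}$ in \cite{B}. The functor $T$ is given by precomposition, so it preserves all limits and colimits.

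The simplicial set $T(\Delta^n)$ is the nerve of the poset of pairs $ij$ with $0\leq i\leq j\leq n$, in which $ij\leq kl$ when $i\leq k\leq l\leq j$. For such indices we write $\sq{ik}{lj}$ for the square
\[
\begin{tikzcd}
ij\ar[r]\ar[d]&kj\ar[d]\\
il\ar[r]&kl,
\end{tikzcd}
\]
and also for its image under a diagram. We call the edges of these squares \textbf{\emph{horizontal}} and \textbf{\emph{vertical}}, as drawn.

An edge of $T(K)$ is vertical if it is the image of a vertical edge under some simplex of $K$. The vertical edges of $T(K\times L)=T(K)\times T(L)$ are then the pairs of vertical edges.
\end{ntn}

\begin{dfn}
A \textbf{\emph{triple}} is an $\infty$-category $C$ with two subcategories $C_{\dag}$ and $C^{\dag}$ that contain the equivalences. Their morphisms are called \textbf{\emph{ingressive}} and \textbf{\emph{egressive}}, respectively. An \textbf{\emph{ambigressive pullback}} is a pullback square whose horizontal edges are ingressive and whose vertical edges are egressive.

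The triple is \textbf{\emph{adequate}} if every cospan $y\rightarrowtail z\twoheadleftarrow y'$ can be completed to an ambigressive pullback. (This asks slightly less than \cite[Df. 5.2]{B}.) A \textbf{\emph{functor of adequate triples}} $p\colon C\to D$ is one that preserves ingressives, egressives and ambigressive pullbacks. We write $p_{\dag}\colon C_{\dag}\to D_{\dag}$ and $p^{\dag}\colon C^{\dag}\to D^{\dag}$ for its restrictions.
\end{dfn}

\begin{dfn}
Let $C$ be an adequate triple. A diagram $x\colon T(\Delta^n)\to C$ is \textbf{\emph{admissible}} if it carries every square $\sq{ik}{lj}$ to an ambigressive pullback. The admissible diagrams are the $n$-simplices of the simplicial set $\Aeff(C)$. Thus a map $K\to\Aeff(C)$ is a diagram $T(K)\to C$ that is admissible on each simplex of $K$.
\end{dfn}

\begin{lem}\label{lem:twofaces}
A diagram $x\colon T(\Delta^n)\to C$ is admissible if and only if
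\begin{enumerate}
\item[(\ref{lem:twofaces}.1)] for $i<j$, the edge $x_{ij}\to x_{ii}$ is egressive and the edge $x_{ij}\to x_{jj}$ is ingressive, and
\item[(\ref{lem:twofaces}.2)] for $i<k<j$, the square $\sq{ik}{kj}$ is a pullback.
\end{enumerate}
\begin{proof}
The conditions are clearly necessary. Assume them. By adequacy, the squares in (\ref{lem:twofaces}.2) are ambigressive pullbacks. Every nondegenerate horizontal or vertical edge occurs in one of these squares or in (\ref{lem:twofaces}.1), so it is ingressive or egressive as required. Finally, $\sq{ik}{lj}$ placed on top of the pullback $\sq{ik}{kl}$ gives the pullback $\sq{ik}{kj}$, so it too is a pullback.
\end{proof}
\end{lem}

\begin{nul}\label{nul:lowdim}
Consider a horn $\Lambda^n_k\to\Aeff(C)$ and any extension of the corresponding diagram to $T(\Delta^n)$. If $n\geq4$, the horn contains every triangle of $\Delta^n$, so the extension is admissible. If $n=3$, the horn contains every edge and all triangles but one, so only one square remains to be checked.
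\end{nul}

\section{Unfurling}\label{sec:unfurl}

In this section $C$ is an adequate triple. We borrow one fact from the next section, namely that an isofibration of adequate triples induces an inner fibration (Lm. \ref{lem:inner}).

\begin{dfn}
Let $p\colon X\to C$ be an inner fibration. Assume that ingressive morphisms have $p$-cocartesian lifts with any given source, and that egressive morphisms have $p$-cartesian lifts with any given target. Write $g_!$ and $f^{\star}$ for the resulting functors between fibers. Consider an ambigressive pullback
\[
\begin{tikzcd}
s\ar[r,tail,"g'"]\ar[d,two heads,"f'"']&s'\ar[d,two heads,"f"]\\
t\ar[r,tail,"g"']&t'
\end{tikzcd}
\]
and an object $y\in X_t$. The composite $f'^{\star}y\to y\to g_!y$ factors over this square, in an essentially unique way, as
\[
f'^{\star}y\longrightarrow g'_!f'^{\star}y\xrightarrow{\ b_y\ }f^{\star}g_!y\longrightarrow g_!y,
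\]
with $b_y$ in the fiber $X_{s'}$. We call $p$ \textbf{\emph{adequate}} if every $b_y$ is an equivalence.
\end{dfn}

\begin{nul}
In \cite[Df. 10.3]{B}, one of $C_{\dag}$ and $C^{\dag}$ is required to contain the other, and the base change map is defined by adjunction. The result is again $b_y$. Indeed, if $C_{\dag}\subset C^{\dag}$, that map is adjoint to $f'^{\star}y\to f'^{\star}g^{\star}g_!y\simeq g'^{\star}f^{\star}g_!y$, whose composite with the cartesian edges to $g_!y$ is $f'^{\star}y\to y\to g_!y$. The other case is dual. We will not need either containment.
\end{nul}

From now on, let $p\colon X\to C$ be adequate.

\begin{lem}\label{lem:BC}
Consider a square in $X$ over an ambigressive pullback, with $p$-cartesian left edge and $p$-cocartesian bottom edge. Its top edge is $p$-cocartesian if and only if its right edge is $p$-cartesian.
\begin{proof}
Let $y$ be the lower left vertex and $w$ the upper right one. The square factors the equivalence $b_y$ as $g'_!f'^{\star}y\to w\to f^{\star}g_!y$. The first map is an equivalence exactly when the top edge is cocartesian. The second is an equivalence exactly when the right edge is cartesian.
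\end{proof}
\end{lem}

\begin{nul}\label{nul:total}
Call an edge of $X$ ingressive if it lies over an ingressive, and egressive if it is $p$-cartesian and lies over an egressive. Given a cospan $y\rightarrowtail z\twoheadleftarrow y'$ in $X$, form the pullback of its image in $C$. Lift the left edge of that pullback to a cartesian edge with target $y$, and complete the square using the cartesian edge $y'\twoheadrightarrow z$. By (\ref{nul:facts}.2), the result is an ambigressive pullback.

So $X$ is an adequate triple. By the uniqueness of pullbacks, $p$ is a functor of adequate triples. It is also an isofibration, since equivalences are ingressive and their cocartesian lifts are equivalences.
\end{nul}

\begin{dfn}\label{dfn:unfurl}
The \textbf{\emph{unfurling}} of $p$ is the map
\[
\Upsilon(p)=\Aeff(p)\colon\Upsilon=\Aeff(X)\to\Aeff(C).
\]
It is an inner fibration by Lm. \ref{lem:inner}. By (\ref{nul:facts}.2), a lift of a map $K\to\Aeff(C)$ to $\Upsilon$ is simply a lift of $T(K)\to C$ to $X$ that carries vertical edges to $p$-cartesian edges.

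We call an edge of $\Upsilon$ \textbf{\emph{special}} if its ingressive leg is $p$-cocartesian. Degenerate edges are special.
\end{dfn}

\begin{lem}\label{lem:special}
Let $K\subset L$, and consider a homotopy $\Delta^1\times L\to\Aeff(C)$. Any lift to $\Upsilon$ over $(\{0\}\times L)\cup(\Delta^1\times K)$ with special tracks extends to a lift over $\Delta^1\times L$ with special tracks.
\begin{proof}
We have $T(\Delta^1\times L)=T(\Delta^1)\times T(L)$, and $T(\Delta^1)$ is $00\leftarrow01\to11$. So we seek a span of homotopies
\[
F_{00}\longleftarrow F_{01}\longrightarrow F_{11}
\]
between diagrams $T(L)\to X$. We are given $F_{00}$, and we are given the whole span over $T(K)$. The square that the right-hand homotopy forms with a vertical edge $ij\to il$ must lie over an ambigressive pullback, namely the one belonging to the simplex $(0,i),(1,i),(1,l),(1,j)$ of $\Delta^1\times L$.

Over $T(K)$, the left-hand homotopy has cartesian tracks, because these are images of vertical edges. The right-hand homotopy has cocartesian tracks. At a vertex $ii$ this is the hypothesis, and at $ij$ it follows from Lm. \ref{lem:BC} along $ij\to ii$. So we may extend the left-hand homotopy to $T(L)$ by the dual of Lm. \ref{lem:chp}, and then the right-hand one by Lm. \ref{lem:chp}.

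The diagram $F_{00}$ carries vertical edges to cartesian edges. Hence so does $F_{01}$, by cancellation, and hence so does $F_{11}$, by Lm. \ref{lem:BC}. Every vertical edge of $T(\Delta^1)\times T(L)$ is a composite of such edges and tracks of the left-hand homotopy. We have therefore constructed a lift to $\Upsilon$, and its tracks are special.
\end{proof}
\end{lem}

\begin{prp}\label{prp:cocart}
The unfurling $\Upsilon(p)$ is a cocartesian fibration, and every special edge is $\Upsilon(p)$-cocartesian.
\begin{proof}
The lemma for $\varnothing\subset\Delta^0$ gives special lifts of all edges. Now consider a horn $\Lambda^n_0\to\Upsilon$ with special initial edge, and a filler in $\Aeff(C)$. Define $r\colon\Delta^1\times\Delta^n\to\Delta^n$ by $r(0,1)=0$ and $r(\varepsilon,i)=i$ otherwise. It carries $(\{0\}\times\Delta^n)\cup(\Delta^1\times\Lambda^n_0)$ into $\Lambda^n_0$, and its only nondegenerate track is the initial edge. Precompose with $r$, apply the lemma, and restrict to $\{1\}\times\Delta^n$. This fills the horn.
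\end{proof}
\end{prp}

It remains to read off the functor that classifies $\Upsilon(p)$. Let $\pi\colon T(K)\to K$ be the natural map given on simplices by $ij\mapsto i$. It carries vertical edges to degenerate edges.

\begin{prp}\label{prp:fibers}
For each object $s\in C$, precomposition with $\pi$ defines an equivalence $X_s\to\Upsilon_s$. Under these equivalences, a span with egressive leg $f\colon u\twoheadrightarrow s$ and ingressive leg $g\colon u\rightarrowtail t$ induces the functor $g_!f^{\star}\colon X_s\to X_t$.
\begin{proof}
We use the model structure on marked simplicial sets of \cite[\S 3.1]{HTT}. Its cofibrations are the monomorphisms, and its fibrant objects are the $\infty$-categories $Y^{\natural}$ with their equivalences marked. The minimal marking $K\mapsto K^{\flat}$ is left Quillen for the Joyal model structure \cite[Th. 3.1.5.1]{HTT}.

Let $T^+(K)$ be $T(K)$ with its vertical edges marked. An edge of $X_s$ is $p$-cartesian exactly when it is an equivalence, so the right adjoint of $T^+$ carries $X_s^{\natural}$ to $\Upsilon_s$. The map $\pi\colon T^+(K)\to K^{\flat}$ is a weak equivalence for $K=\Delta^n$: it has the section $i\mapsto(i,n)$, and the vertical edges $(i,n)\to(i,j)$ form a marked homotopy to the identity. Both sides preserve colimits and monomorphisms, so induction over skeleta shows that $\pi$ is a weak equivalence for every $K$. Hence $T^+$ is left Quillen as well, and on homotopy classes of maps we obtain
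\[
[K,X_s]\cong[K^{\flat},X_s^{\natural}]\cong[T^+(K),X_s^{\natural}]\cong[K,\Upsilon_s].
\]
This proves the first claim.

The functors $f^{\star}$ and $g_!$ come with a map $T(\Delta^1)\times X_s\to X$ given by $y\mapsto(y\leftarrow f^{\star}y\to g_!f^{\star}y)$. Precomposition with $\id\times\pi$ turns it into a homotopy $\Delta^1\times X_s\to\Upsilon$ over the given span, with special tracks. This homotopy runs from $X_s\to\Upsilon_s$ to the composite of $g_!f^{\star}$ with $X_t\to\Upsilon_t$, which proves the second claim.
\end{proof}
\end{prp}

\begin{nul}\label{nul:wald}
Let us spell out the remaining terms from \cite{B}. In a \textbf{\emph{disjunctive}} triple $C$, finite coproducts $s=\coprod_\alpha s_\alpha$ exist, and their inclusions $j_\alpha$ are egressive. These coproducts serve as the direct sums of $\Aeff(C)$, with the spans $s\twoheadleftarrow s_\alpha=s_\alpha$ as projections. Accordingly, a \textbf{\emph{Mackey functor}} is a functor on $\Aeff(C)$ that carries each such family of projections to a product diagram.

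A \textbf{\emph{Waldhausen bicartesian fibration}} over $C$ is an adequate inner fibration $p\colon X\to C$ whose fibers are Waldhausen $\infty$-categories \cite{K}, subject to two conditions. The functors $g_!$ and $f^{\star}$ must be exact, and the functors $j_\alpha^{\star}$ must exhibit $X_s$ as the product, equivalently the direct sum, of the $X_{s_\alpha}$ in $\Wald_\infty$.
\end{nul}

\begin{thm}\label{thm:mackey}
Let $p\colon X\to C$ be a Waldhausen bicartesian fibration over a disjunctive triple. Then the unfurling $\Upsilon(p)$ is classified by a Mackey functor
\[
\mathscr{M}_p\colon\Aeff(C)\to\Wald_\infty.
\]
It carries an object $s$ to $X_s$ and a span with legs $f$ and $g$ to $g_!f^{\star}$.
\begin{proof}
By Prs. \ref{prp:cocart} and \ref{prp:fibers}, $\Upsilon(p)$ is classified by a functor $\Aeff(C)\to\Cat_\infty$ with these values. Give each value the cofibrations of $X_s$. Every morphism is then carried to an exact functor. The mapping spaces of $\Wald_\infty$ consist of the components of those of $\Cat_\infty$ spanned by the exact functors, so the functor lifts to $\Wald_\infty$. It carries the projections of a direct sum to the functors $j_\alpha^{\star}$, which form a product diagram by hypothesis.
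\end{proof}
\end{thm}

The canonical delooping of an additive theory preserves finite products \cite[\S 7]{K}. This gives the following.

\begin{cor}
The composite of $\mathscr{M}_p$ with the canonical delooping of any additive theory is a Mackey functor. In particular, the algebraic $K$-theory spectra of the fibers $X_s$ form a spectral Mackey functor.
\end{cor}

\section{Deforming horns}\label{sec:horns}

We now prove the fibration theorem. This section depends only on \S\S 1--2.

\begin{thm}\label{thm:main}
Let $p\colon C\to D$ be a functor of adequate triples that is an isofibration. Then $\Aeff(p)\colon\Aeff(C)\to\Aeff(D)$ is an inner fibration.

Assume in addition the following two conditions.
\begin{enumerate}
\item[(\ref{thm:main}.1)] Every ingressive morphism of $D$ has an ingressive lift, with any given source, that is both $p$-cocartesian and $p_{\dag}$-cocartesian.
\item[(\ref{thm:main}.2)] Consider a square
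\[
\begin{tikzcd}
a'\ar[r,tail,"f'"]\ar[d,two heads]&b'\ar[d]\\
a\ar[r,tail,"f"']&b
\end{tikzcd}
\]
of $C$ that lies over an ambigressive pullback, with edges ingressive or egressive as marked and with $f$ $p$-cocartesian. Then $f'$ is $p$-cocartesian if and only if the square is an ambigressive pullback.
\end{enumerate}
Then an edge
\[
\begin{tikzcd}
y&u\ar[l,two heads,"\phi"']\ar[r,tail,"\psi"]&z
\end{tikzcd}
\]
of $\Aeff(C)$ is $\Aeff(p)$-cocartesian whenever $\phi$ is $p^{\dag}$-cartesian and $\psi$ is $p$-cocartesian.
\end{thm}

Taking $D=\Delta^0$ shows that $\Aeff(C)$ is an $\infty$-category. An inner fibration that satisfies (\ref{thm:main}.1) is automatically an isofibration.

\begin{ntn}
Fix $n\geq2$ and $0\leq k<n$. A lifting problem for $\Lambda^n_k\subset\Delta^n$ against $\Aeff(p)$ is a commutative square
\[
\begin{tikzcd}
T(\Lambda^n_k)\ar[r,"x"]\ar[d,hook]&C\ar[d,"p"]\\
T(\Delta^n)\ar[r,"\bar x"']\ar[ur,dotted]&D
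\end{tikzcd}
\]
in which $\bar x$ is admissible and $x$ is admissible on each simplex of the horn. We seek an admissible dotted lift, which we again call $x$.
\end{ntn}

\begin{lem}\label{lem:inner}
If $0<k<n$, then an admissible lift exists.
\begin{proof}
Let $Z(C)\subset\Fun(T(\Lambda^2_1),C)$ and $P(C)\subset\Fun(T(\Delta^2),C)$ be the full subcategories spanned by the maps from $\Lambda^2_1$ and from $\Delta^2$ to $\Aeff(C)$. The simplicial set $T(\Lambda^2_1)$ is the zigzag $00\leftarrow01\to11\leftarrow12\to22$, and $T(\Delta^2)$ is the cone on it. Such a cone is a limit exactly when $\sq{01}{12}$ is a pullback. So $P(C)\to Z(C)$ is a trivial fibration, by adequacy and (\ref{nul:facts}.4), and the same holds for $D$. Hence
\[
q\colon P(C)\to Z(C)\times_{Z(D)}P(D)
\]
is an equivalence. All these full subcategories are closed under equivalence, so $q$ is a trivial fibration by (\ref{nul:facts}.3). This settles the case $n=2$.

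Let $n\geq3$, and define $r\colon\Delta^2\times\Delta^n\to\Delta^n$ by
\[
r(0,j)=\min(j,k),\qquad r(1,j)=k,\qquad r(2,j)=\max(j,k).
\]
It carries $(\Lambda^2_1\times\Delta^n)\cup(\Delta^2\times\Lambda^n_k)$ into $\Lambda^n_k$. It has a section $s$, which sends $j$ to $(0,j)$, $(1,j)$ or $(2,j)$ according as $j<k$, $j=k$ or $j>k$.

Since $T$ preserves products and unions, $x\circ T(r)$ and $\bar x\circ T(r)$ form a lifting problem for $T(\Lambda^n_k)\subset T(\Delta^n)$ against $q$. To see that they land in the required full subcategories, consider a vertex $ij$. The indices $i,j,k$ span a simplex of the horn, on which $x$ is admissible. The diagram $ab\mapsto x_{r(a,i),r(b,j)}$ takes its horizontal edges, its vertical edges and its square from those of this simplex, so it lies in $P(C)$.

Let $T(\Delta^2)\times T(\Delta^n)\to C$ be a solution. Its composite with $T(s)$ extends $x$ and covers $\bar x$. By \ref{nul:lowdim}, admissibility needs checking only for $n=3$. There $\sq{01}{23}$ pastes with the pullback $\sq{01}{12}$ to give $\sq{01}{13}$, and with the pullback $\sq{12}{23}$ to give $\sq{02}{23}$. One of these two composites belongs to the horn. So $\sq{01}{23}$ is a pullback, and therefore so is the other composite.
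\end{proof}
\end{lem}

The next lemma contains all the combinatorics needed for left horns.

\begin{lem}\label{lem:deform}
Let $R\subset T(\Delta^n)$ be the $n$-simplex $0n\to\cdots\to01\to00$, and put $K=T(\Lambda^n_0)\cup R$. Define a homotopy
\[
h\colon\Delta^1\times T(\Delta^n)\to T(\Delta^n)
\]
by $h(0,1j)=0j$, and $h(\varepsilon,ij)=ij$ in all other cases. Then $R\cap T(\Lambda^n_0)$ is the horn $\Lambda^n_n$ of $R$, and $h$ carries $(\{0\}\times T(\Delta^n))\cup(\Delta^1\times K)$ into $K$.
\begin{proof}
A chain in $T(\Delta^n)$ lies in $T(\Lambda^n_0)$ exactly when some nonzero index does not occur in it. This gives the first claim. The map $h$ is order preserving, fixes $R$, and introduces no index other than $0$, so it carries $\Delta^1\times K$ into $K$.

Now take a chain in the image of $\{0\}\times T(\Delta^n)$. None of its first indices is $1$. If none of its second indices is $1$ either, it lies in $T(\Lambda^n_0)$. Otherwise its first indices are all at most $1$, hence all $0$, and it lies in $R$.
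\end{proof}
\end{lem}

\begin{nul}\label{nul:conseq}
We record two immediate consequences of (\ref{thm:main}.1--2).
\begin{enumerate}
\item[(\ref{nul:conseq}.1)] A pullback of an ingressive $p$-cocartesian edge along an egressive is $p$-cocartesian.
\item[(\ref{nul:conseq}.2)] A $p$-cocartesian edge $f$ over an ingressive is ingressive. If moreover $p(g)$ and $gf$ are ingressive, then so is $g$.
\end{enumerate}
The first follows from (\ref{thm:main}.2), since $p$ preserves ambigressive pullbacks. For the second, $f$ is equivalent to the lift provided by (\ref{thm:main}.1), so it is ingressive and $p_{\dag}$-cocartesian. Hence $gf$ factors through $f$ by an ingressive edge over $p(g)$. That edge is homotopic to $g$, because $f$ is $p$-cocartesian.
\end{nul}

\begin{lem}\label{lem:left}
Assume \textup{(\ref{thm:main}.1--2)}, and let $k=0$. If $\phi\colon x_{01}\to x_{00}$ is $p^{\dag}$-cartesian and $\psi\colon x_{01}\to x_{11}$ is $p$-cocartesian, then an admissible lift exists.
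\begin{proof}
\emph{Fill one horn.} All edges of $R$ are vertical. So $x$ restricts on $R\cap T(\Lambda^n_0)$ to a horn $\Lambda^n_n\to C^{\dag}$ with final edge $\phi$. Fill it in $C^{\dag}$ over $\bar x|R$. This extends $x$ to $K$.

\emph{Cover one homotopy.} By Lm. \ref{lem:deform}, $x\circ h$ is a lift of $\bar x\circ h$ over $(\{0\}\times T(\Delta^n))\cup(\Delta^1\times K)$. Its tracks are degenerate, except for the edges $x_{0j}\to x_{1j}$ with $1j\in K$. For such $j$, the indices $0,1,j$ span a simplex of $\Lambda^n_0$. So $x_{0j}\to x_{1j}$ is a pullback of $\psi$ along an egressive, and it is $p$-cocartesian by (\ref{nul:conseq}.1). The only vertex that can lie outside $K$ is $12$, when $n=2$, and there (\ref{thm:main}.1) supplies a cocartesian track.

Lm. \ref{lem:chp} therefore applies. At time $1$, the covering homotopy is a diagram $T(\Delta^n)\to C$ that extends $x$ and covers $\bar x$. By \ref{nul:lowdim}, it remains to check admissibility for $n=2$ and $n=3$.

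Let $n=2$. The edge $x_{02}\to x_{12}$ is homotopic to the track at $12$. So it is $p$-cocartesian, and it is ingressive by (\ref{nul:conseq}.2). The edge $x_{02}\to x_{01}$ is egressive by construction. Hence $\sq{01}{12}$ is an ambigressive pullback by (\ref{thm:main}.2). Finally, $x_{12}\to x_{22}$ is ingressive by (\ref{nul:conseq}.2), because $x_{02}\to x_{22}$ is.

Let $n=3$. We must show that the comparison map
\[
c\colon x_{13}\to w=x_{12}\times_{x_{22}}x_{23}
\]
is an equivalence. Since $\sq{02}{23}$ is a pullback, the composite $x_{03}\to x_{13}\to w$ is the pullback of the cocartesian edge $x_{02}\to x_{12}$ along the egressive $w\to x_{12}$. So it is $p$-cocartesian by (\ref{nul:conseq}.1). As $x_{03}\to x_{13}$ is also $p$-cocartesian, cancellation shows that $c$ is $p$-cocartesian. But $p(c)$ is an equivalence, because $\bar x$ is admissible and $p$ preserves ambigressive pullbacks. Hence $c$ is an equivalence.
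\end{proof}
\end{lem}

Lms. \ref{lem:inner} and \ref{lem:left} together prove Th. \ref{thm:main}.

\begin{nul}
The theorem contains Pr. \ref{prp:cocart}, which is how that result is obtained in \cite{B}. For the triple $X$ of \ref{nul:total}, the functor $p_{\dag}$ is a pullback of $p$, so (\ref{thm:main}.1) holds. Condition (\ref{thm:main}.2) is Lm. \ref{lem:BC} together with (\ref{nul:facts}.2). Every egressive edge of $X$ is $p^{\dag}$-cartesian, by cancellation.
\end{nul}

\appendix

\section{Two counterexamples}\label{app:ex}

In \cite[Th. 12.2]{B}, the functor $p$ is only assumed to be an inner fibration, and $\phi$ is assumed to be $p$-cartesian rather than $p^{\dag}$-cartesian. The following examples show that both assumptions must be changed. All the triples below are adequate in the stronger sense of \cite{B}.

\begin{exm}
Let $D$ be the nerve of the groupoid with two uniquely isomorphic objects $0$ and $1$, and let $C=\{0\}$. Declare every morphism both ingressive and egressive. The inclusion $p\colon C\to D$ is an inner fibration. Consider the $2$-simplex of $\Aeff(D)$ with $x_{02}=1$ and all other entries $0$. Its inner horn lies in $\Aeff(C)=\Delta^0$, but the simplex does not. So $\Aeff(p)$ is not an inner fibration.
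\end{exm}

\begin{exm}
Let $p$ be the identity functor of the category of finite sets. In both $C$ and $D$, let the ingressives be the bijections. Let the egressives be the surjections in $C$, and all maps in $D$. Conditions (\ref{thm:main}.1--2) hold, and every edge is both $p$-cartesian and $p$-cocartesian.

Let $e$ be the span $\ast\twoheadleftarrow\{a,b\}=\{a,b\}$. In $\Aeff(D)$, the identity of $\ast$ factors as $e$ followed by the span $\{a,b\}\leftarrow\{a\}\to\ast$. In $\Aeff(C)$ there is no morphism at all from $\{a,b\}$ to $\ast$. So $e$ is not $\Aeff(p)$-cocartesian.
\end{exm}

\end{document}
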